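# Cake-Cutting Lower Bounds from Three-Dimensional Herringbones

Claude

*Autonomous unpublished manuscript*

## Abstract

A theorem of Stromquist and Woodall says that a cake can be cut into $n$ intervals and handed to $n$ agents so that no agent envies another. We study how many value queries it takes to find such an allocation, up to additive envy $\varepsilon$, when the valuations are monotone and Lipschitz.

We show that for four agents the query complexity is $\Theta(\log^2(1/\varepsilon))$. This improves both the $O(\log^3(1/\varepsilon))$ upper bound of [HR23] and the known $\Omega(\log(1/\varepsilon))$ lower bound. The lower bound holds for randomized algorithms and additive valuations. It adapts the multi-dimensional herringbones that [BPR25] introduced for Tarski fixed points. The upper bound is deterministic and covers all monotone valuations.

## 1 Introduction

A cake is the interval $[0,1]$, and each of $n$ agents assigns a value to every subinterval. A connected allocation cuts the cake at $n-1$ points and gives one piece to each agent. It is envy-free if nobody prefers another agent's piece. Such an allocation exists under mild assumptions [Str80, Woo80, Su99], which makes it a basic solution concept for dividing land, time and other heterogeneous resources.

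In the query model, the valuations are unknown, monotone and Lipschitz. An algorithm names an agent and an interval, and learns the agent's value for that interval. The problem $CAKE(n,\varepsilon)$ asks for a connected allocation in which all envy is at most $\varepsilon$.

Efficient algorithms rely on nested binary search. Two agents need $O(\log(1/\varepsilon))$ queries, by cut-and-choose. Deng, Qi and Saberi [DQS12] gave an $O(\log^2(1/\varepsilon))$ algorithm for three agents. Hollender and Rubinstein [HR23] solved the long-open case of four agents with $O(\log^3(1/\varepsilon))$ queries.

The lower bounds do not explain this nesting. For four monotone agents, the bound recorded in [HR23] is $\Omega(\log(1/\varepsilon))$, the cost of a single binary search. Polynomial lower bounds are known for four agents, but they require non-monotone valuations.

In this paper we determine the query complexity of $CAKE(4,\varepsilon)$ up to a constant factor. Two nested searches are necessary, and two suffice.

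### 1.1 Our Contribution

The main theorem is a lower bound.

**Theorem 1.** *The randomized query complexity of $CAKE(4,\varepsilon)$ is $\Omega(\log^2(1/\varepsilon))$, even when all four valuations are additive.*

We match it with an algorithm.

**Theorem 2.** *A deterministic algorithm solves $CAKE(4,\varepsilon)$ for all monotone valuations with $O(\log^2(1/\varepsilon))$ queries.*

Two further statements show that four is exactly the number of agents at which one binary search stops being enough.

**Corollary 3.** *For every fixed $n\ge4$, the randomized query complexity of $CAKE(n,\varepsilon)$ is $\Omega(\log^2(1/\varepsilon))$.*

**Proposition 4.** *A deterministic algorithm solves $CAKE(3,\varepsilon)$ with $O(\log(1/\varepsilon))$ queries.*

All these results concern value queries. Our lower bound does not apply to the Robertson–Webb model, which also allows cut queries.

**Proof Overview.** We take three ideas from the Tarski lower bound of Brânzei, Phillips and Recker [BPR25].

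- The solution lies on a monotone path, the *spine*, and queries that miss the spine do not reveal where along it the solution is.
- The spine passes through independent random points in many regions, so it has to be found again in each region.
- Progress is measured by the logarithm of the largest posterior probability in each region.

Here the spine lives in the three-dimensional space of cuts, and two new difficulties arise.

First, envy-freeness is a system of inequalities, so its solutions tend to fill open sets that are easy to hit. We make each agent care about two pieces, with the four pairs forming a cycle. The densities are chosen so that the four value differences sum to zero identically, which turns the inequalities into equations. These equations are degenerate along a line. On that line a small *drift* decides where the solution is.

Second, an additive valuation is a function of one variable, so it cannot conceal a curve directly. We split the drift into short tents, carried alternately by the first and the third cut, and put each tent at a random location in a long worthless stretch of cake. Along the spine these two cuts take turns: while one crosses a worthless stretch, the other rests on a hidden tent. With $N=\Theta(\vareps^{-1/2})$, an algorithm must read $\Omega(\log N)$ tents and pays $\Omega(\log N)$ queries for each.

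**Roadmap to the paper.** Section 2 fixes the model. Section 3 constructs the valuations, Section 4 randomizes them, and Section 5 proves Theorem 1. The supporting proofs are in Appendices A, B and C, respectively. Section 6 describes the algorithms, which are analyzed in Appendix D.

### 1.2 Related Work

The closest work is [HR23]. Our algorithm keeps its main idea: one agent holds several pieces at a common value, the remaining pieces are over-demanded, and the algorithm searches over that value. Our contribution is to remove one level of search from each step.

In the Robertson–Webb model, no finite protocol finds an exact connected envy-free allocation for three or more agents [Str08]. Brânzei and Nisan [BN22] proved an $\Omega(\log(1/\varepsilon))$ lower bound for the approximate problem, which is tight for three agents. Both proofs use Stromquist's rigid measure systems, and our cycle of ties comes from there. For four additive agents, [HR23] gives an $O(\log^2(1/\varepsilon))$ bound in that model.

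Kawase, Roy and Sanpui [KRS26] proved PPAD-completeness for additive valuations with a growing number of agents. Two other recent papers study five agents [FHLT26] and the complexity of the connected problem [MS26]. We have seen only excerpts of those two papers, and nothing here depends on them. For indivisible goods, Yamagata and Sumita [YS26] find an allocation envy-free up to one good for three monotone agents with logarithmically many comparisons. Proposition 4 is a continuous counterpart of their result.

Herringbones originate in the two-dimensional Tarski lower bound of Etessami, Papadimitriou, Rubinstein and Yannakakis [EPRY20]. The search problem inside them is called nested ordered search in [Phi26], and Section 5 proves the version we need. Running several binary searches at once, as in our Lemma 9, is also familiar from Tarski algorithms [FPS22, BPR25].

## 2 Model

A *valuation* assigns a value $v(a,b)\in[0,1]$ to each interval $[a,b]\subseteq[0,1]$, with $v(a,a)=0$. All valuations are monotone under inclusion and satisfy
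$$|v(a,b)-v(a',b')|\le|a-a'|+|b-b'|.$$
A valuation is *additive* if $v(a,b)=V(b)-V(a)$ for some function $V$.

**Definition 1** ($CAKE(n,\varepsilon)$). Given oracle access to valuations $v_1,\dots,v_n$, find cuts $0=x_0\le x_1\le\dots\le x_n=1$ and a permutation $\pi$ of $[n]$ such that
$$v_i(x_{\pi(i)-1},x_{\pi(i)})\ge v_i(x_{k-1},x_k)-\varepsilon\qquad\text{for all } i,k\in[n].$$
Such an allocation is called *$\varepsilon$-envy-free*.

**Query complexity.** A query returns one number $v_i(a,b)$. A randomized algorithm must succeed with probability at least $9/10$ on each instance. Its cost is its largest expected number of queries over all instances.

**Notation.**

- Pieces are numbered from left to right.
- Logarithms are in base 2 unless indicated otherwise.
- $\operatorname{med}$ is the median of three numbers, and $\operatorname{sgn}$ takes values in $\{-1,0,1\}$.

## 3 Herringbone Valuations

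For the lower bound, fix an even integer $N\ge50$ and put
$$W=4000N^2,\qquad M=50N,\qquad \eta=1/50 .$$
In this section the cake is $[0,4W]$. We write the cuts as $W+x$, $2W+y$ and $3W+z$.

**Definition 2** (Spine). The spine consists of the cut vectors with $x=y=z\in[0,N]$.

**Definition 3** (Herringbone valuations). Let $j\in[N]$ be odd. For $\xi\in\mathbb R$ and $r\in\{0,\dots,N\}$, define
$$c(\xi)=\min\{\max\{\xi,0\},N\},\qquad T_r(\xi)=\tfrac12\max\{0,\,1-|\xi-r|\},$$
$$h_1=\sum_{r\text{ odd}}\operatorname{sgn}(r-j)\,T_r,\qquad h_3=\sum_{r\text{ even}}\operatorname{sgn}(r-j)\,T_r .$$
Agent $i$ has a set $I_i$ of two pieces and three functions $e_{i1},e_{i2},e_{i3}$:

| $i$ | $I_i$ | $e_{i1}$ | $e_{i2}$ | $e_{i3}$ |
|---|---|---|---|---|
| 1 | $\{1,2\}$ | $c/2$ | $2c$ | $0$ |
| 2 | $\{2,4\}$ | $c-h_1$ | $0$ | $h_3$ |
| 3 | $\{3,4\}$ | $0$ | $2c$ | $c/2$ |
| 4 | $\{1,3\}$ | $h_1$ | $0$ | $c-h_3$ |

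Set $V_i^j(0)=0$ and $V_i^j(4W)=4W+2M$. For $k\in[3]$ and $|\xi|\le W/4$, set
$$V_i^j(kW+\xi)=kW+\xi+M\,|I_i\cap[k]|+e_{ik}(\xi).$$
Interpolate linearly on the four remaining intervals. Agent $i$ values $[a,b]$ at $V_i^j(b)-V_i^j(a)$.

The tent $T_r$ occupies the interval
$$S_r=\begin{cases}[W+r-1,\;W+r+1]& r\text{ odd},\\ [3W+r-1,\;3W+r+1]& r\text{ even}.\end{cases}$$
These intervals have disjoint interiors.

**Lemma 1.** *All slopes of $V_i^j$ lie in $[1/2,3]$, and $|V_i^j(a)-a|\le102N$ for all $a$. On $S_r$, the function $V_i^j$ depends on $j$ only through $\operatorname{sgn}(r-j)$. Outside the interiors of the intervals $S_r$, it does not depend on $j$.*

The bonus $M$ confines each agent to her two pieces.

**Lemma 2.** *In every $\eta$-envy-free allocation, $|x|,|y|,|z|\le W/4$ and each agent $i$ receives a piece in $I_i$.*

Let $g_1,g_2,g_3,g_4$ be the amounts by which agent 1 prefers piece 1 to piece 2, agent 2 prefers piece 2 to piece 4, agent 3 prefers piece 4 to piece 3, and agent 4 prefers piece 3 to piece 1. For $|x|,|y|,|z|\le W/4$, the table gives
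$$
\begin{aligned}
g_1&=2x+c(x)-y-2c(y),\\
g_2&=y+z-x-c(x)+h_1(x)+h_3(z),\\
g_3&=y+2c(y)-2z-c(z),\\
g_4&=z+c(z)-x-y-h_1(x)-h_3(z).
\end{aligned}\tag{1}
$$
These expressions sum to zero. The equations $g_1=g_3=0$ do not involve $j$ and hold all along the spine. There $g_2=-g_4=h_1(x)+h_3(x)$, which has the sign of $x-j$. So the instance behaves like a herringbone whose fixed point is at $j$.

**Lemma 3.** *Every $\eta$-envy-free allocation satisfies $|x-j|<1/2$.*

## 4 Hard Distribution

The valuations of Definition 3 are not yet hard, since an algorithm can query any tent directly. We now hide the tents.

**Definition 4** (Regions). Let $\theta=(\theta_0,\dots,\theta_N)\in[N]^{N+1}$. Replace each interval $S_r$ by a *region* $R_r$ consisting of $N$ consecutive *slots* of length 2. Slot $\theta_r$ is a copy of $S_r$, and all other slots are worthless to every agent. The stretched cake has length
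$$\Lambda=4W+(N+1)(2N-2)\le16002N^2 .$$
Let $\rho_\theta:[0,\Lambda]\to[0,4W]$ be the nondecreasing map that collapses each worthless slot to a point and has slope 1 elsewhere.

The positions of the regions and slots do not depend on $\theta$.

**Definition 5** (Family $\mathcal F$ and distribution $\mathcal U$). For odd $j\in[N]$ and $\theta\in[N]^{N+1}$, the instance $(j,\theta)$ has valuations
$$v_i(a,b)=\frac{V_i^j(\rho_\theta(\Lambda b))-V_i^j(\rho_\theta(\Lambda a))}{3\Lambda},\qquad 0\le a\le b\le1 .$$
Let $\mathcal F$ be the set of these instances, and let $\mathcal U$ be uniform on $\mathcal F$.

By Lemma 1, these are additive valuations with density at most 1. Each values the whole cake at more than $1/4$, so normalizing the totals to 1 would change only constants. We identify $[0,1]$ with $[0,\Lambda]$ by scaling.

**Lemma 4.** *If $\varepsilon\le1/(150\Lambda)$, then the first cut of every $\varepsilon$-envy-free allocation of $(j,\theta)$ lies in the interior of $R_j$.*

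Next we describe what a query can reveal. A *probe* is a pair $(r,\ell)$ with $0\le r\le N$ and $\ell\in[N]$. It returns $\operatorname{sgn}(\ell-\theta_r)$. If $\ell=\theta_r$, it also returns $\operatorname{sgn}(r-j)$, and we say that it *hits* $R_r$.

**Lemma 5.** *Every value query to an instance in $\mathcal F$ can be answered with at most two probes.*

## 5 Proof of the Main Theorem

The bound combines two facts: hitting many regions is expensive, and finding $j$ requires hitting many regions. In both lemmas, $\mathcal A$ is a deterministic probing algorithm whose input is drawn from $\mathcal U$, and $X$ is the number of distinct regions it hits.

**Lemma 6.** *If $\mathcal A$ makes at most $K$ probes, then $\mathbb E[X]\le K\log3/\log N$.*

**Lemma 7.** *For every integer $H\ge0$, we have $\Pr[\mathcal A\text{ outputs }j\text{ and }X\le H]\le 3^H/(N/2)$.*

*Proof of Theorem 1.* Given a small $\varepsilon$, let $N$ be the largest even integer with $150\cdot16002N^2\le1/\varepsilon$. Then $N=\Theta(\varepsilon^{-1/2})$, and Lemma 4 applies.

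Suppose a randomized algorithm solves $CAKE(4,\varepsilon)$ on additive valuations with at most $D$ queries in expectation. Stop it if it tries to exceed $10D$ queries. By Markov's inequality, it still succeeds with probability at least $4/5$. Hence some fixing of its coins succeeds with probability at least $4/5$ on $\mathcal U$.

By Lemmas 4 and 5, this gives a deterministic algorithm that makes at most $20D$ probes and outputs $j$ with probability at least $4/5$. Take $H=\lfloor\frac12\log_3(N/2)\rfloor$. Lemmas 6 and 7 and Markov's inequality give
$$\frac45\le\frac{\mathbb E[X]}{H+1}+\frac{3^H}{N/2}\le\frac{40(\log3)^2D}{\log N\cdot\log(N/2)}+\sqrt{\frac2N}.$$
The last term is at most $1/5$, since $N\ge50$. Therefore $D\ge\frac1{200}\log N\cdot\log(N/2)=\Omega(\log^2(1/\varepsilon))$. ∎

Corollary 3 follows by adding agents one at a time; see Appendix C.

## 6 An $O(\log^2(1/\varepsilon))$ upper bound for monotone valuations

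We outline the algorithm of Theorem 2 here. Appendix D contains the full proof and the proof of Proposition 4.

*Proof sketch.* For each level $\alpha$ we define ten divisions of the cake. In each of them, agent 1 values two or three pieces at exactly $\alpha$. A Lipschitz function $s(\alpha)$ measures how strongly the other agents over-demand the remaining pieces. When $s(\alpha)$ is small and nonnegative, one of the ten divisions is almost envy-free. We find such a level by bisection.

It remains to evaluate $s$ with $O(\log(1/\varepsilon))$ queries. Seven of the divisions need only a constant number of successive one-dimensional searches. Two more require intersecting an increasing curve with a decreasing one, which costs no more than one search.

The last division couples all three cuts, and we avoid solving for it. Instead we bisect over the first cut of an auxiliary division, from which both that division and the level $\alpha$ can be computed by one-dimensional searches. ∎

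## Appendix A. Herringbone Valuations

*Proof of Lemma 1.* Tents of the same parity have supports with disjoint interiors. So $h_1$ and $h_3$ are $\frac12$-Lipschitz and bounded by $\frac12$ in absolute value. It follows from the table that $|e_{ik}|\le2N$ and that the slopes of $\xi+e_{ik}(\xi)$ lie in $[1/2,3]$.

Thus $|V_i^j(a)-a|\le2M+2N=102N$ at the explicitly defined points, and linear interpolation preserves this bound. Each interpolated interval has length at least $W/2$, so its slope differs from 1 by at most $408N/W<1/2$.

Finally, $j$ enters only through the coefficients of the tents. The $r$-th tent contributes only in the interior of $S_r$. In particular, all tents vanish at the endpoints of the interpolated intervals. ∎

*Proof of Lemma 2.* By Lemma 1, every agent's value for an interval is within $204N$ of its length. Each piece has an owner whose envy is at most $\eta$, so any two lengths differ by at most $408N+\eta\le409N$.

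The average length is $W$, so every length is within $409N$ of $W$. Each cut is at most two pieces away from an end of the cake. Hence $|x|,|y|,|z|\le818N\le W/4$.

Write $(\xi_1,\xi_2,\xi_3)=(x,y,z)$ and let the terms $e_{i0},e_{i4}$ be zero. Agent $i$ values piece $k$ at
$$\text{length of piece }k\;+\;M\cdot\mathbf 1[k\in I_i]\;+\;e_{ik}(\xi_k)-e_{i,k-1}(\xi_{k-1}).$$
The last two terms total at most $4N$ in absolute value.

Consider the assignment that gives pieces $1,2,4,3$ to agents $1,2,3,4$. Its total value is at least $4W+4M-16N$. An $\eta$-envy-free assignment of the same pieces has total value at least this amount minus $4\eta$.

On the other hand, if some agent $i$ receives a piece outside $I_i$, the total is at most $4W+3M+16N$. This is too small, because $M>32N+4\eta$. ∎

*Proof of Lemma 3.* By Lemma 2, agents $1,2,3,4$ receive either pieces $1,2,4,3$ or pieces $2,4,3,1$. In the first case all $g_i\ge-\eta$, and in the second all $g_i\le\eta$. Since $\sum_i g_i=0$, in both cases $|g_i|\le3\eta$ for all $i$.

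Let $p(\xi)=2\xi+c(\xi)$ and $q(\xi)=\xi+2c(\xi)$. Their slopes are at least 2 and 1, respectively. By (1),
$$g_1=p(x)-q(y),\qquad g_1+g_3=p(x)-p(z).$$
Checking the cases $x<0$, $0\le x\le N$ and $x>N$ shows that $p(x)=q(2x-c(x))$. Therefore
$$|y-(2x-c(x))|\le3\eta,\qquad|z-x|\le3\eta .$$
Define
$$d(x)=2(x-c(x))+h_1(x)+h_3(x).$$
Substituting for $y$ and $z$ in (1) gives $|g_2-d(x)|\le3\eta+3\eta+\frac32\eta$. Hence $|d(x)|\le10.5\eta=0.21$.

On $[0,N]$, the function $d$ linearly interpolates the values $\frac12\operatorname{sgn}(r-j)$ at the integers $r$. So $|d(x)|=\frac12\min\{1,|x-j|\}$ there. For $x<0$ we have $d(x)=2x-T_0(x)\le-\frac12$. For $x>N$ we have $d(x)=2(x-N)+T_N(x)\ge\frac12$. It follows that $|x-j|\le0.42$. ∎

## Appendix B. Hard Distribution

*Proof of Lemma 4.* Apply $\rho_\theta$ to the cuts. This gives an allocation of $[0,4W]$ in which every value is multiplied by $3\Lambda$. Its envy is therefore at most $3\Lambda\varepsilon\le\eta$.

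By Lemma 3, its first cut is within $1/2$ of $W+j$. Since $j$ is odd, this point is in the interior of $S_j$. Its only preimage under $\rho_\theta$ lies in the interior of slot $\theta_j$ of $R_j$. ∎

*Proof of Lemma 5.* It suffices to compute $V_i^j(\rho_\theta(a))$ for a given $a\in[0,\Lambda]$ with at most one probe.

If $a$ lies in no region, then $\rho_\theta(a)$ does not depend on $\theta$ and is not interior to any $S_r$. By Lemma 1, no probe is needed.

Otherwise $a$ lies in some slot $\ell$ of some region $R_r$, and we probe $(r,\ell)$.

- If $\ell<\theta_r$, then $\rho_\theta(a)$ is the left endpoint of $S_r$. If $\ell>\theta_r$, it is the right endpoint. In either case the value does not depend on $j$.
- If $\ell=\theta_r$, then we know $\rho_\theta(a)\in S_r$ and we learn $\operatorname{sgn}(r-j)$. By Lemma 1, these determine the value. ∎

## Appendix C. Proof of the Main Theorem

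*Proof of Lemma 6.* We use the progress measure of [BPR25], which simplifies here because the regions are fully independent.

Each answer is a constraint on one coordinate $\theta_r$, possibly together with a separate constraint on $j$. So the instances consistent with the first $t$ answers form a product set, and the posterior is uniform on that set. Let $\Theta_t(r)$ be the set of remaining values of $\theta_r$, and define
$$P_t=\sum_{r=0}^N\log\frac{N}{|\Theta_t(r)|}.$$
Then $P_0=0$, and every summand is nonnegative.

A probe $(r,\ell)$ changes only the $r$-th summand. It splits $\Theta_t(r)$ into the values below $\ell$, equal to $\ell$, and above $\ell$. If these parts have proportions $p_1,p_2,p_3$, the conditional expected increase of $P_t$ is $\sum_u p_u\log(1/p_u)\le\log3$. Hence $\mathbb E[P_K]\le K\log3$, where $P_t$ stays constant after the algorithm stops.

A region that has been hit contributes exactly $\log N$. So $P_K\ge X\log N$, and the lemma follows. ∎

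*Proof of Lemma 7.* Fix $\theta$. The execution is then determined by the values $\operatorname{sgn}(r-j)$ received at the first hit of each region, in the order received.

These sequences are the root-to-leaf paths of a ternary tree, which has at most $3^H$ leaves of depth at most $H$. Each leaf has one output. So at most $3^H$ of the $N/2$ equally likely values of $j$ are output correctly with $X\le H$. Averaging over $\theta$ completes the proof. ∎

*Proof of Corollary 3.* That agents can be added is shown in [HR23]; we include a short reduction. Take an instance with $n$ agents and $\varepsilon<1/(n+1)$. Extend the cake to $[0,3]$ and give original agent $i$ the valuation
$$v_i'(a,b)=v_i(\min\{a,1\},\min\{b,1\})+g(a,b),\qquad g(a,b)=2\max\{0,\min\{1,\,2-a,\,4b-11\}\}.$$
A new agent values $[a,b]$ at the length of $[a,b]\cap[2,3]$. All these valuations are monotone.

Consider an $\varepsilon$-envy-free allocation. A piece with $g>0$ is worth more than $3/4$ to the new agent, so it is hers. Thus $g=0$ on every original agent's piece. Truncate all pieces to $[0,1]$. Under $v_i$, original agent $i$ envies no truncated piece by more than $\varepsilon$.

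The new agent's piece $[a,b]$ has positive value to her, so $b>2$. There are two cases.

- If $b=3$, then $a>1$, since otherwise $g(a,b)=2$ and the original agents envy her. Her truncated piece is a point, and we discard it.
- If $b<3$, some original agent holds a worthless piece to the right of $b$. That agent values every truncated piece at most $\varepsilon$. We give that agent the new agent's truncated piece instead.

In both cases we obtain an $\varepsilon$-envy-free allocation of the original instance. Shrinking the cake by a factor of 3 and the values by a factor of 27 restores the normalization of Section 2. Hence $CAKE(n,\varepsilon)$ reduces, query for query, to $CAKE(n+1,\varepsilon/27)$. Now apply Theorem 1. ∎

## Appendix D. An $O(\log^2(1/\varepsilon))$ upper bound for monotone valuations

### D.1 Preliminaries

Assume $\varepsilon\le1$, and put $\delta=\varepsilon/2$, $\gamma=\delta/20$ and $\lambda=\log(1/\delta)$. For $a\in\mathbb R$, let $\bar a$ be the nearest point of $[0,1]$. For all real $a,b$, define
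$$w_i(a,b)=v_i(\bar a,\max\{\bar a,\bar b\})+\delta(b-a).$$
One query evaluates $w_i$. This function increases in $b$ and decreases in $a$, in each case at a rate between $\delta$ and 2. It is positive exactly when $b>a$.

A *division* is any $x\in\mathbb R^3$, with $x_0=0$ and $x_4=1$. Write $w_{ik}(x)=w_i(x_{k-1},x_k)$. Piece $k$ is *best* for agent $i$ if it maximizes $w_{ik}(x)$. A division is *$\beta$-fair* if the pieces can be assigned so that each agent's piece is within $\beta$ of her best.

**Lemma 8.** *Every agent's best pieces have positive length. A $2\gamma$-fair division has ordered cuts in $[0,1]$ and yields an $\varepsilon$-envy-free allocation.*

*Proof.* The signed lengths sum to 1, so one of them is at least $1/4$. Hence every agent's best value is at least $\delta/4>2\gamma$. So best pieces, and all assigned pieces of a $2\gamma$-fair division, have positive value and therefore positive length. On subintervals of $[0,1]$ we have $0\le w_i-v_i\le\delta$, so the envy is at most $2\gamma+\delta\le\varepsilon$. ∎

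Call a function *tame* if its Lipschitz constant and its absolute value at the origin are $\delta^{-O(1)}$. We say that it *has cost* $K$ if, for every constant $C$, it can be approximated within $\delta^C$ using $O(K)$ queries, at any argument of size $\delta^{-O(1)}$. We use three elementary facts.

**(F1)** Compositions, sums, maxima, minima and medians of a constant number of tame functions are tame. Their costs add, since the inner values can first be computed to higher accuracy.

**(F2)** Suppose $f$ is tame, $f(a)\ge0\ge f(b)$, and $|a|,|b|\le\delta^{-O(1)}$. For $\zeta=\delta^{O(1)}$, bisection finds a point $u$ between $a$ and $b$ with $|f(u)|\le2\zeta$, using $O(\lambda)$ evaluations of accuracy $\zeta$. It stops when an estimate has absolute value at most $\zeta$; otherwise the estimate has the correct sign.

**(F3)** Suppose $F(u,\xi)$ is tame and monotone in $u$ at rate at least $\delta$. Then it has a unique root $u(\xi)$, and $|u-u(\xi)|\le|F(u,\xi)|/\delta$ for all $u$. Hence the root is tame. By (F2), its cost is $\lambda$ times the cost of $F$.

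The next lemma solves two coupled equations for the price of one.

**Lemma 9.** *Let $F(u,v)$ and $G(u,v)$ be tame functions, possibly with further parameters, each evaluated exactly with $O(1)$ queries. Suppose $F$ decreases in $u$ and increases in $v$, while $G$ increases in both, all at rate at least $\delta$. Then they have a unique common root. It is a tame function of the parameters and has cost $\lambda$.*

*Proof.* By (F3), the equation $F=0$ defines a tame increasing function $v(u)$. The function $G(u,v(u))$ increases at rate at least $\delta$. So the common root $(u^*,v^*)$ exists, is unique, and is tame.

Maintain a rectangle containing the root, initially with sides $\delta^{-O(1)}$. Evaluate $F$ and $G$ at its center $(u,v)$. Then:

| Signs at $(u,v)$ | Conclusion |
|---|---|
| $F\ge0,\ G\ge0$ | $v^*\le v$ |
| $F\le0,\ G\le0$ | $v^*\ge v$ |
| $F\le0,\ G\ge0$ | $u^*\le u$ |
| $F\ge0,\ G\le0$ | $u^*\ge u$ |

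For the first row, $v^*>v$ and $F(u,v)\ge0$ would force $u^*>u$. Then $G(u^*,v^*)>G(u,v)\ge0$, a contradiction. For the third row, $u^*>u$ and $F(u,v)\le0$ would force $v^*>v$, with the same contradiction. The other two rows follow by reversing all inequalities.

Each round halves one side of the rectangle. After $O(\lambda)$ rounds, one coordinate is known to any prescribed accuracy $\delta^{O(1)}$. The other follows from $F=0$ by (F3). ∎

### D.2 Ten divisions

Call agent 1 the *leader* and agents $2,3,4$ the *voters*. Fix a level $\alpha\in\mathbb R$.

For $k\in[4]$, let $A^k(\alpha)$ be the unique division in which the leader values every piece other than $k$ at $\alpha$. Its cuts are determined one at a time, working from both ends toward piece $k$. By (F1) and (F3), it is tame and has cost $\lambda$. As $\alpha$ increases, piece $k$ shrinks.

The function $w_{14}(A^4(\alpha))-\alpha$ decreases at rate at least 1. It is positive at $\alpha=0$. It is negative at $\alpha=2$, where the first three pieces each have length greater than 1. Let $\alpha_0\in(0,2)$ be its root. At level $\alpha_0$, all four divisions $A^k$ equal one division $E$, in which the leader values all pieces equally.

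Now fix $k<l$. The divisions in which the leader values both pieces outside $\{k,l\}$ at $\alpha$ form a *chain* parametrized by $x_k\in\mathbb R$. The cuts $x_k,\dots,x_{l-1}$ increase along the chain, and the other cuts are fixed. Thus piece $k$ grows and piece $l$ shrinks. The function
$$m^{kl}(x)=\operatorname*{med}_{i\in\{2,3,4\}}\big(w_{ik}(x)-w_{il}(x)\big)$$
increases along the chain at rate at least $\delta$. Let $B^{kl}(\alpha)$ be the unique point of the chain where it vanishes. By (F1) and (F3), this point is tame in $\alpha$ and has cost at most $\lambda^2$.

The divisions $A^k(\alpha)$ and $A^l(\alpha)$ also lie on the chain. Let $Q^{kl}(\alpha)$ be the middle one of $A^k(\alpha)$, $B^{kl}(\alpha)$ and $A^l(\alpha)$. It is their coordinatewise median, so it is tame.

The *ten divisions at level $\alpha$* are the four $A^k(\alpha)$ and the six $Q^{kl}(\alpha)$. At level $\alpha_0$, all of them equal $E$.

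**Lemma 10.** *Let $\alpha\ge\alpha_0$.*

1. *In $A^k(\alpha)$, all pieces other than $k$ are best for the leader. In $Q^{kl}(\alpha)$, both pieces outside $\{k,l\}$ are best for the leader.*
2. *If two voters weakly prefer $k$ to $l$ in $A^k(\alpha)$, then $Q^{kl}(\alpha)=A^k(\alpha)$. The same holds with $k$ and $l$ exchanged.*
3. *Let $x=Q^{kl}(\alpha)$. If $m^{kl}(x)>0$, then $x=A^k(\alpha)$. If $m^{kl}(x)<0$, then $x=A^l(\alpha)$.*

*Proof.* Piece $k$ of $A^k$ shrinks as the level rises. So the leader values it at most $\alpha_0\le\alpha$, which proves the first claim of (1).

On the chain, the leader's value for piece $k$ is increasing. It is at most $\alpha$ at $A^k(\alpha)$ and equals $\alpha$ at $A^l(\alpha)$. Hence $A^k(\alpha)$ weakly precedes $A^l(\alpha)$. Between these two points, the leader values both $k$ and $l$ at most $\alpha$. This proves the second claim of (1).

So $Q^{kl}(\alpha)$ is the root of the increasing function $m^{kl}$, clamped to the segment from $A^k(\alpha)$ to $A^l(\alpha)$. Parts (2) and (3) follow. ∎

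### D.3 The search function

For a voter $i$, a set $U$ of pieces and a division $x$, define the margin
$$\mu_i(U,x)=\max_{k\in U}w_{ik}(x)-\max_{k\notin U}w_{ik}(x).$$
With $i$ ranging over the voters, put
$$s^k(\alpha)=\operatorname*{med}_i\mu_i(\{k\},A^k(\alpha)),\qquad s^{kl}(\alpha)=\min_i\mu_i(\{k,l\},Q^{kl}(\alpha)).$$
Let $s(\alpha)$ be the maximum of these ten numbers. The function $s$ is tame.

**Lemma 11.** *Let $\alpha\ge\alpha_0$.*

1. *If $s(\alpha)\ge0$, then $\alpha<2$.*
2. *Suppose $s(\alpha)\le\gamma$, and either $s(\alpha)\ge0$ or $\alpha=\alpha_0$. Then one of the ten divisions at level $\alpha$ is $\gamma$-fair.*

*Proof.* If $s(\alpha)\ge0$, then one of the following holds.

- **(I)** For some $k$, piece $k$ is best for two voters in $x=A^k(\alpha)$.
- **(II)** For some $k<l$, every voter has a best piece in $\{k,l\}$ in $x=Q^{kl}(\alpha)$, and $m^{kl}(x)=0$.

Indeed, $s^k(\alpha)\ge0$ is exactly (I). If $s^{kl}(\alpha)\ge0$ and $m^{kl}(Q^{kl}(\alpha))\ne0$, then Lemma 10(3) gives (I) for $k$ or for $l$.

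In both cases every piece of $x$ is best for some agent, by Lemma 10(1). By Lemma 8, all four lengths are positive. Hence $\alpha\le1+\delta<2$, which proves (1).

For (2), say that a voter *accepts* a piece if it is within $\gamma$ of her best. By Hall's theorem, the voters can be given distinct accepted pieces of a division $x$ unless one of two obstructions occurs:

- **(a)** Two voters accept only one and the same piece $k'$. Then $\operatorname{med}_i\mu_i(\{k'\},x)>\gamma$.
- **(b)** All accepted pieces lie in a pair $U$. Then $\min_i\mu_i(U,x)>\gamma$.

*Case $\alpha=\alpha_0$.* All ten divisions equal $E$, so $s(\alpha_0)\le\gamma$ excludes both obstructions. The leader takes the piece left over by the voters.

*Case (I).* Obstruction (a) with $k'=k$ contradicts $s^k(\alpha)\le\gamma$. Obstruction (a) with $k'\ne k$ is impossible, because two of the three voters accept $k$.

In obstruction (b), the pair $U$ must contain $k$. By Lemma 10(2), the division $Q^U(\alpha)$ attached to this pair equals $x$. Then $s(\alpha)>\gamma$, a contradiction.

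So the voters can be given distinct accepted pieces. If piece $k$ is unused, move to it a voter who accepts it. The remaining piece differs from $k$, so it is best for the leader.

*Case (II).* Since $s^{kl}(\alpha)\le\gamma$, some voter accepts a piece outside $\{k,l\}$. Give it to her. The three differences $w_{ik}(x)-w_{il}(x)$ have median zero. So the other two voters can be ordered such that the first weakly prefers $k$ to $l$ and the second weakly prefers $l$ to $k$. Give them these pieces, which are best for them. The leader takes the other piece outside $\{k,l\}$. ∎

### D.4 The algorithm

Computing $B^{14}(\alpha)$ from $\alpha$ by nested search would cost $\lambda^2$ at every step. We therefore use the first cut of $B^{14}$ as the search parameter.

The function $m^{14}$ depends only on the first and third cuts. For $t\in\mathbb R$, define in turn:

- $z(t)$, the third cut for which $m^{14}=0$ when the first cut is $t$;
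- $y(t)$, the solution of $w_1(t,y)=w_1(y,z(t))$;
- $\alpha(t)=w_1(t,y(t))$.

By (F1) and (F3), all three are tame and have cost $\lambda$. By uniqueness,
$$B^{14}(\alpha(t))=(t,y(t),z(t)).\tag{2}$$
Thus $t\mapsto\alpha(t)$ is injective and continuous, and hence monotone. Moreover, if $t$ is the first cut of $B^{14}(\beta)$, then $\alpha(t)=\beta$.

**Lemma 12.** *As functions of $t$, the ten divisions at level $\alpha(t)$ and the value $s(\alpha(t))$ have cost $\lambda$.*

*Proof.* By (F1), it suffices to treat the divisions $A^k$ and $B^{kl}$. Each $A^k$ has cost $\lambda$, and $B^{14}$ is given by (2).

For $B^{12}$, $B^{23}$ and $B^{34}$, the level determines two cuts by successive roots. The remaining cut is one more root, of $m^{kl}$.

For $B^{13}$, the level determines $x_3$. Apply Lemma 9 to $(x_1,x_2)$ with
$$F=w_1(x_1,x_2)-\alpha,\qquad G=\operatorname*{med}_i\big(w_i(0,x_1)-w_i(x_2,x_3)\big).$$
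For $B^{24}$, the level determines $x_1$. Apply Lemma 9 to $(x_2,x_3)$ with
$$F=w_1(x_2,x_3)-\alpha,\qquad G=\operatorname*{med}_i\big(w_i(x_1,x_2)-w_i(x_3,1)\big).$$
In both applications the root is tame in the level and in the fixed cut, so accurate approximations of these parameters suffice. ∎

*Proof of Theorem 2.* Let $t_0$ and $t_1$ be the first cuts of $B^{14}(\alpha_0)$ and $B^{14}(2)$. By (F3), the numbers $\alpha_0$, $t_0$ and $t_1$ have cost $\lambda^2$. We compute them once, to sufficiently high accuracy $\delta^{O(1)}$.

For $\tau\in[0,1]$, put
$$\alpha_\tau=\alpha\big((1-\tau)t_0+\tau t_1\big),\qquad f(\tau)=s(\alpha_\tau)-\gamma/2 .$$
By monotonicity, $\alpha_\tau$ runs from $\alpha_0$ to 2. The function $f$ is tame, and by Lemma 12 each evaluation now has cost $\lambda$. Lemma 11(1) gives $f(1)<0$.

Estimate $f(0)$ within $\gamma/4$.

- If the estimate is at most $\gamma/4$, then $s(\alpha_0)\le\gamma$, and we take $\tau=0$.
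- Otherwise $f(0)>0$. By (F2), $O(\lambda)$ evaluations find $\tau$ with $|f(\tau)|\le\gamma/2$, that is, $0\le s(\alpha_\tau)\le\gamma$.

In both cases, Lemma 11(2) shows that one of the ten divisions at level $\alpha_\tau$ is $\gamma$-fair. Compute all ten, with error at most $\gamma/8$ in each cut. This changes each value by at most $\gamma/2$, so one of the computed divisions is $2\gamma$-fair.

A constant number of queries identifies such a division and its assignment. By Lemma 8, the resulting allocation is $\varepsilon$-envy-free. The total number of queries is $O(\lambda^2)=O(\log^2(1/\varepsilon))$. ∎

*Proof of Proposition 4.* Define $w_i$ as before. Lemma 8 holds for three pieces with the same proof. For cuts $(u,v)$, let
$$F_i=w_i(u,v)-\max\{w_i(0,u),w_i(v,1)\},\qquad G_i=w_i(0,u)-w_i(v,1).$$
The functions $F=\operatorname{med}_iF_i$ and $G=\operatorname{med}_iG_i$ satisfy the hypotheses of Lemma 9. Consider their common root.

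An agent with the largest $F_i$ has $F_i\ge0$, so the middle piece is best for her. Give it to her. The other two agents have $F_i\le0$, so each has a best piece at one of the ends. Since $G=0$, one of them weakly prefers the left piece and the other weakly prefers the right piece.

The root is therefore $0$-fair. Lemma 9 approximates it within $\gamma/8$ using $O(\lambda)$ queries, which gives a $2\gamma$-fair division. ∎
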